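# Failure of stochastic homogenization of nonconvex viscous HJ equations in rapidly mixing environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that fast mixing does not guarantee homogenization of nonconvex Hamilton–Jacobi equations, viscous or not, in any dimension $d\ge2$. For every nonlinearity $G$ with a strict saddle we construct a smooth bounded stationary potential for which homogenization fails along every sequence of scales. Nevertheless, the potential on a set of large diameter $r$ is exactly independent of the potential at distance $r(\log r)^{1+s}$ or more from that set, where $s>0$ can be prescribed. Moreover, all cumulants of the potential vanish for widely spread points, and it is strongly mixing of any prescribed polynomial order below $d$, with a prefactor linear in the volume. In the viscous case the same failure occurs for a quasiconvex $G$ in a $\mathbb Z^d$-stationary environment. This gives a negative answer, for these notions of mixing, to a question raised by A. Davini and E. Kosygina. The proof combines a hierarchical encoding, which hides each scale from local observations, with a recursive construction of sub- and supersolutions.

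## 1. Introduction

This paper concerns the behavior as $\varepsilon\to0^+$ of solutions of the Hamilton–Jacobi (HJ) equation

$$
\partial_tu^\varepsilon=\varepsilon\operatorname{tr}(AD^2u^\varepsilon)+G(Du^\varepsilon)+W\Big(\frac x\varepsilon\Big)+\beta V\Big(\frac x\varepsilon,\omega\Big)\quad\text{in }(0,\infty)\times\mathbb R^d,\tag{1.1}
$$

where $d\ge2$ and $\beta>0$. The matrix $A$ is constant, symmetric and nonnegative, so the inviscid case is included. The function $G$ is locally Lipschitz. The deterministic potential $W$ is Lipschitz and $\mathbb Z^d$-periodic, and the main case is $W\equiv0$. The random potential $V$ is stationary, Lipschitz in $x$, and takes values in $[0,1]$.

Equation (1.1) *homogenizes* if its solutions converge almost surely, locally uniformly, to the solutions of a deterministic equation $\partial_t\bar u=\overline H(D\bar u)$ with the same initial data. Let $u_\theta$ be the solution with $\varepsilon=1$ and initial datum $\theta\cdot x$. The solution for general $\varepsilon$ is $u^\varepsilon_\theta(t,x)=\varepsilon u_\theta(t/\varepsilon,x/\varepsilon)$. Hence homogenization forces $u_\theta(t,0)/t$ to converge to a constant. We show that this convergence can fail in environments which are very close to having a finite range of dependence.

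### 1.1. Literature review

For Hamiltonians that are convex in the momentum, ergodicity is enough for homogenization under standard growth conditions; see [22, 21] for first order equations and [20, 17, 2] for viscous ones.

When $d=1$ convexity is not needed. The inviscid case was settled in [3, 14]. In the viscous case Davini and Kosygina [8] treated minima of convex functions under a hill and valley condition. General superlinear Hamiltonians were then handled by Davini [6] and by Kosygina and Yilmaz [19] for positive diffusion, and by Jin [16] for diffusion that may vanish.

For $d=2$, Ziliotto [24] found an ergodic environment in which homogenization fails. Feldman and Souganidis [13] showed that a strict saddle of $G$ suffices for such an example, and Feldman, Fermanian and Ziliotto [12] gave a viscous one. Kosygina and Yilmaz [18] discovered that periodic viscous homogenization can destroy quasiconvexity. Jin [16] combined their example with the environment of [13] to obtain failure for a quasiconvex Hamiltonian.

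These counterexamples are built from long straight structures on which the potential is extremal. Such structures produce slowly decaying correlations. Following [24, Section 3.1], call an environment *polynomially mixing of order $\gamma$* if, for each $D$, the strong mixing coefficient of two sets of diameter at most $D$ at distance $r$ is $O(r^{-\gamma})$. Ziliotto's environment has order $1$.

On the other hand, finite range of dependence is known to give homogenization for several classes of nonconvex Hamiltonians: homogeneous ones [1], those with strictly star-shaped sublevel sets [13], and those of oriented differential games [9]. It is therefore natural to suspect that slow mixing is the cause of failure. Davini and Kosygina [8, Section 1.1] ask whether a general theorem could be recovered by assuming fast mixing (or even finite range), the absence of saddle points, or both.

### 1.2. Discussion of the main results

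Theorem 2.1 shows that no rate of mixing in the above sense is sufficient. In our environment the mixing coefficient is zero beyond a distance that is almost linear in $D$, even if one of the two sets is unbounded. It is also zero beyond a distance that depends only on the number of unit balls needed to cover one of the sets. Theorem 2.3 shows that excluding saddle points does not help.

Theorem 2.4 concerns environments that do have a finite range. Two of them can have identical laws on all sets of diameter $r$, and range exceeding $r$ only by a logarithmic factor, while the growth rates of their solutions differ by an amount independent of $r$.

We do not decide whether finite range of dependence implies homogenization. Nor do we treat mixing that is uniform over all pairs of sets, as in [24, Section 3.2].

Here is the idea in the plane. At a saddle of $G$, unbroken vertical strips where $V=1$ make the solution grow fast, and unbroken horizontal strips where $V=0$ make it grow slowly. This is the mechanism of [24, 13]. We lay down strips of both kinds in parallel pairs, and a fair coin selects one strip in each pair. There are then two ways to fill in the crossings. One keeps the selected vertical strips unbroken, and the other keeps the selected horizontal strips unbroken. The two resulting media have different growth rates, but in both of them a single crossing shows a fair bit.

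We now use these two media in place of the values $1$ and $0$, and repeat the construction on a larger scale. An observer with a bounded window learns nothing about the large scales. The equation, however, decodes every scale, with an error that does not accumulate.

The hiding device is related to the use of limited independence in percolation by Benjamini, Gurel-Gurevich and Peled [4]. To place the strips without creating correlations we use the finitely dependent coloring of Holroyd and Liggett [15]. The passage to quasiconvex $G$ through a periodic background follows the idea of [16].

### 1.3. Outline of the paper

Section 2 states the results, and Section 3 collects the deterministic tools. The environment is built in Section 4, and its mixing properties are proved in Section 5. Section 6 constructs the barriers. The theorems are proved in Sections 7 and 8. Appendix A constructs the point process used in Section 4.

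## 2. Main results

All equations and differential inequalities are meant in the viscosity sense [5]. Put
$$\mathcal Lv:=\operatorname{tr}(AD^2v)+G(Dv)+W(x).$$
The unscaled equation is
$$\partial_tu=\mathcal Lu+\beta V(x,\omega).\tag{2.1}$$

We assume that the periodic cell problem is solvable.

**(C)** There is a continuous $H:\mathbb R^d\to\mathbb R$ such that, for each $p$, the equation $\mathcal L(p\cdot x+\chi_p)=H(p)$ has a periodic Lipschitz solution $\chi_p$ whose Lipschitz constant is locally bounded in $p$.

If $W\equiv0$, this holds with $H=G$ and $\chi_p=0$.

The second assumption is a saddle condition. In some orthonormal coordinates write $x=(y,z)$ and $p=(p',p'')$ in $\mathbb R^k\times\mathbb R^{d-k}$, where $1\le k<d$. We require that there be $\theta\in\mathbb R^d$, radii $q_\pm>0$ and levels $a<b$ such that:

**(S+)** $H(\theta+(p',0))+\beta\ge b$ for $|p'|\le q_+$, and $H(\theta+(p',0))\ge b$ for $|p'|=q_+$.

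**(S−)** $H(\theta+(0,p''))\le a$ for $|p''|\le q_-$, and $H(\theta+(0,p''))+\beta\le a$ for $|p''|=q_-$.

For $U\subset\mathbb R^d$ let $\mathcal F(U)$ be the $\sigma$-algebra generated by $V(x)$, $x\in U$. Let $N(U)$ be the least number of unit balls that cover $U$, and set
$$\alpha(U,U'):=\sup\{|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|:E\in\mathcal F(U),\ E'\in\mathcal F(U')\}.$$
A random field or random set has *range at most $R$* if its restrictions to any two sets at distance greater than $R$ are independent.

A *gauge* is a nondecreasing function $\varphi:[1,\infty)\to[1,\infty)$ with
$$\sum_{n\ge0}\frac1{\varphi(2^n)}<\infty.$$
For example, $\varphi(r)=\max\{1,(\log r)^{1+s}\}$ is a gauge for every $s>0$.

**Theorem 2.1.** *Assume (C) and (S±). Let $\varphi$ be a gauge, $0<\gamma<d$ and $0<\delta<(b-a)/2$. There is an $\mathbb R^d$-stationary ergodic potential $V$ with values in $[0,1]$, smooth in $x$ with deterministic bounds on all derivatives, which has the following properties.*

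**(M1)** *There is $r_0$ such that, for all $r\ge r_0$, the $\sigma$-algebras $\mathcal F(U)$ and $\mathcal F(U')$ are independent whenever $\operatorname{diam}U\le r$ and $\operatorname{dist}(U,U')\ge r\varphi(r)$.*

**(M2)** *For each $N$ there is $R(N)$ such that $\mathcal F(U)$ and $\mathcal F(U')$ are independent whenever $N(U)\le N$ and $\operatorname{dist}(U,U')\ge R(N)$.*

**(M3)** *There is $C$ such that $\alpha(U,U')\le C\,N(U)\operatorname{dist}(U,U')^{-\gamma}$ for all bounded $U$ and all $U'$.*

*For this potential, (1.1) does not homogenize. Almost surely,*
$$\liminf_{t\to\infty}\frac{u_\theta(t,0)}t\le a+\delta<b-\delta\le\limsup_{t\to\infty}\frac{u_\theta(t,0)}t.\tag{2.2}$$
*Moreover, there is no sequence $\varepsilon_n\to0$ along which $u_\theta^{\varepsilon_n}$ converges in probability, locally uniformly, to a deterministic function.*

**Remark 2.2.** Let $W\equiv0$. Suppose that $G$ has a strict saddle at $\theta$, that is, a strict local minimum in $p'$ and a strict local maximum in $p''$. Then (S±) hold for all small $\beta$ with $a=G(\theta)$ and $b=G(\theta)+\beta$. These are the growth rates for $V\equiv0$ and $V\equiv1$, so the oscillation in (2.2) is almost the largest possible.

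An example is $G(p)=\frac12|p|^2-c|p_d|$ with $c>0$, the multidimensional version of the model nonlinearity in [8]. It satisfies (S±) with $\theta=0$, $a=0$ and $b=\beta$ for every $\beta\le c^2/2$.

By (M1), the potential is polynomially mixing of every order. By (M2), the joint cumulant of $V(x_1),\dots,V(x_n)$ vanishes once the diameter of $\{x_1,\dots,x_n\}$ exceeds $nR(n)$, since the points then split into two independent groups.

In the next result $G$ has convex sublevel sets, and hence no strict saddle.

**Theorem 2.3.** *Let $d\ge2$, let $\varphi$ be a gauge and let $0<\gamma<d$. There are a locally Lipschitz quasiconvex $G$ of quadratic growth and a bounded Lipschitz $\mathbb Z^d$-stationary potential $\widetilde V$ satisfying (M1)–(M3) such that*
$$\partial_tu^\varepsilon=\varepsilon\Delta u^\varepsilon+G(Du^\varepsilon)+\widetilde V(x/\varepsilon,\omega)$$
*fails to homogenize in both senses of Theorem 2.1.*

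**Theorem 2.4.** *Under the assumptions of Theorem 2.1 there are $r_0$ and $C$ with the following property. For each $r\ge r_0$ there are two stationary $[0,1]$-valued potentials $V^\pm$, with derivative bounds independent of $r$ and range at most $r\varphi(r)$, which have the same law on every set of diameter at most $r$. For all $t\ge0$ and $x\in\mathbb R^d$, the corresponding solutions of (2.1) satisfy*
$$u_\theta^+(t,x)\ge\theta\cdot x+(b-\delta)t-Cr,\qquad u_\theta^-(t,x)\le\theta\cdot x+(a+\delta)t+Cr.$$

## 3. Preliminaries

Replacing $G$ by $G(\theta+\cdot)$ and $u$ by $u-\theta\cdot x$, we assume until the end of Section 7 that $\theta=0$.

We use two standard facts [5, 7]. First, for bounded Lipschitz $V$, equation (2.1) is well posed and obeys comparison in the class of continuous functions that are Lipschitz in $x$, uniformly on bounded time intervals. No growth condition on $G$ is needed here. Indeed, comparison with translates bounds the Lipschitz constant at time $t$ by $\operatorname{Lip}u(0,\cdot)+t\operatorname{Lip}(W+\beta V)$, so $G$ can be truncated.

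Second, the inequality $\mathcal Lv\ge h(x)$, with $h$ continuous, is tested by functions touching $v$ from above. It is therefore preserved by taking the supremum of an equi-Lipschitz family, provided the supremum is finite.

The first lemma is a form of the perturbed test function method [11]. It is trivial when $W\equiv0$.

**Lemma 3.1.** *Assume (C). Let $Q\subset\mathbb R^d$ be compact and $\eta>0$. There are $\kappa>0$ and $M\ge1$ with the following property. If $f\in C^2(\mathbb R^d)$ satisfies $Df\in Q$ and $\|D^2f\|\le\kappa$ everywhere, then there is an $M$-Lipschitz function $f^\sharp$ with*
$$|f^\sharp-f|\le M,\qquad \mathcal Lf^\sharp\ge H(Df(x))-\eta\quad\text{in }\mathbb R^d.$$

*Proof.* Normalize $\chi_p(0)=0$. Let $M_0\ge1$ bound $|\chi_p|$ and its Lipschitz constant for $p\in Q$, and put $M=M_0+\max_Q|p|+1$. For $\kappa\le1$ define
$$P_\xi(x)=f(\xi)+Df(\xi)\cdot(x-\xi)-\kappa|x-\xi|^2+\chi_{Df(\xi)}(x),\qquad f^\sharp=\sup_{\xi\in\mathbb R^d}P_\xi.$$
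Then
$$P_x(x)\ge f(x)-M_0,\qquad P_\xi(x)\le f(x)+M_0-\tfrac\kappa2|x-\xi|^2.$$
Thus $|f^\sharp-f|\le M_0$, and only the points $\xi$ within distance $\ell:=2\sqrt{M_0/\kappa}\ge2$ of $x$ matter in the supremum.

On a ball $B(x_0,1)$ we may therefore restrict to $|\xi-x_0|\le\ell+1$, and then $|x-\xi|\le2\ell$. Both $|Df(\xi)-Df(x)|$ and the gradient of the quadratic term are at most $4\kappa\ell=8\sqrt{M_0\kappa}$. The Hessian of that term has norm $2\kappa$. Since $G$ is locally Lipschitz and $H$ is continuous, for small $\kappa$ each of these $P_\xi$ is $M$-Lipschitz in $B(x_0,1)$ and satisfies $\mathcal LP_\xi\ge H(Df(x))-\eta$ there. The same holds for their supremum. ∎

The second lemma localizes a global barrier.

**Lemma 3.2.** *Given $M,\eta>0$, there are $c_*,R_0>0$ with the following property. Let $R\ge R_0$, and let $V,V':\mathbb R^d\to[0,1]$ be Lipschitz functions that agree on $B(0,R)$. Let $v$ be $M$-Lipschitz, with $|v|\le E$ and $\mathcal Lv+\beta V'\ge\lambda$ in $\mathbb R^d$. Then the solution of (2.1) with zero initial datum satisfies*
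$$u(t,0)\ge(\lambda-\eta)t-2E\qquad\text{for }0\le t\le c_*R.$$
*If instead $\mathcal Lv+\beta V'\le\lambda$, then $u(t,0)\le(\lambda+\eta)t+2E$ for these $t$.*

*Proof.* Let $\Lambda_0$ be the Lipschitz constant of $G$ on $\overline B(0,M+1)$, and put $\Lambda=\Lambda_0+\beta$. Fix a smooth convex function $\Gamma$ with $\Gamma=0$ on $(-\infty,\frac12]$ and $\Gamma'=1$ on $[1,\infty)$. Set
$$\Phi(t,x)=R\,\Gamma\Big(\sqrt{|x|^2/R^2+1/16}+\Lambda t/R\Big).$$
With $\Gamma'$ evaluated at the same argument,
$$\partial_t\Phi=\Lambda\Gamma',\qquad|D\Phi|\le\Gamma'\le1,\qquad|\operatorname{tr}(AD^2\Phi)|\le C/R.$$
Since $\Gamma'=1$ for $|x|\ge R$, we also have $V\ge V'-\Gamma'$ everywhere. Hence $\underline u=v-E+(\lambda-\eta)t-\Phi$ satisfies
$$\mathcal L\underline u+\beta V\ge\lambda-C/R-\Lambda\Gamma'\ge\partial_t\underline u$$
when $R\ge C/\eta$. Moreover $\underline u(0,\cdot)\le0$, and $\Phi(t,0)=0$ for $t\le R/(4\Lambda)$. Comparison gives the first claim with $c_*=1/(4\Lambda)$. For the second, use $v+E+(\lambda+\eta)t+\Phi$. ∎

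## 4. Construction of the environment

The following fact is proved in Appendix A.

**Proposition 4.1.** *There are $c_0=c_0(d)\in(0,1)$ and a stationary random set $Z\subset\mathbb R^d$ of range at most $1/c_0$ such that:*

1. *every point of $\mathbb R^d$ is within distance $1$ of $Z$;*
2. *distinct $\zeta,\zeta'\in Z$ with $|\zeta-\zeta'|\le10$ satisfy $|\zeta_1-\zeta'_1|\ge c_0$.*

In particular, the intensity of $Z$ is bounded above and below by positive dimensional constants.

We may replace $\varphi$ by the smaller gauge $\min\{\varphi(r),(1+\log r)^2\}$, since this only strengthens the theorems. The construction has three parameters,
$$m\ge80/c_0,\qquad K\ge30,\qquad w_0\ge1,$$
which will be fixed in Section 7. With $C_0=16+1/c_0$, define for $j\ge1$
$$w_j=K^jw_0,\qquad L_j=\frac{w_{j-1}\varphi(w_{j-1})}{C_0}.\tag{4.1}$$
The sequence $L_j$ increases, and $L_j\le Cj^2w_j$ with $C$ independent of $j$. For fixed $K$,
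$$\sum_{j\ge1}\frac{w_j}{L_j}\le C_0K\sum_{n\ge\lfloor\log_2w_0\rfloor}\frac1{\varphi(2^n)}\longrightarrow0\quad\text{as }w_0\to\infty.\tag{4.2}$$
We always take $w_0$ so large that $L_j\ge mw_j$ for all $j$. We write $U^r$ for the closed $r$-neighborhood of $U$.

### 4.1. Rails and cables

Fix a level $j\ge1$ and write $w=w_j$, $L=L_j$. Apply the map $(y,z)\mapsto(mwy,Lz)$ to a copy of $Z$. To each point $(y_c,z_c)$ of the image attach two *positive rails*
$$R=\{|y-y_R|<7w,\ |z-z_c|<3L\},\qquad y_R=y_c\pm20we_1.$$
The *core* of $R$ is $\{y_R\}\times\{|z-z_c|\le L\}$. The two rails form a *cable*. Each cable carries its own fair coin, which declares exactly one of its rails *active*.

*Negative* rails and cables are built in the same way, with $y$ and $z$ exchanged. The last coordinate takes the role of the first, also in Proposition 4.1. Thus a negative rail has the form $\{|y-y_c|<3L,\ |z-z_R|<7w\}$. All the point sets and coins, for both signs and all levels, are independent.

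A *crossing* is a nonempty intersection $X=R^+\cap R^-$ of a positive and a negative rail of the same level. Its *center* is $x_X=(y_{R^+},z_{R^-})$. Every point of $X$ is within distance $10w$ of $x_X$.

Let $\mathcal D_j(U)$ denote the collection of level $j$ cables that meet $U$, together with their coins.

**Lemma 4.2.** *At each level the following hold.*

1. *Distinct rails of the same sign are at distance at least $26w$, and so are distinct crossings. Each cable has diameter at most $7L$.*
2. *For every $(y,z)$ there is a point $(y_*,z)$ in the core of an active positive rail with $|y-y_*|\le2mw$. The symmetric statement holds for negative rails.*
3. *A given point lies in a crossing with probability at most $C_1m^{-d}$, where $C_1=C_1(d)$.*
4. *If $\operatorname{dist}(U,U')\ge C_0L_j$, then $(\mathcal D_i(U^{11w_j}))_{i\le j}$ and $(\mathcal D_i((U')^{11w_j}))_{i\le j}$ are independent.*

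*Proof.* (1) Consider positive rails. The two rails of a cable are $40w-14w=26w$ apart. If two cables have $|z_c-z_c'|>8L$, they are at least $2L$ apart. Otherwise the corresponding points of $Z$ either are within distance $10$ or differ by more than $6$ in the $y$ variable. In both cases $|y_c-y_c'|\ge c_0mw\ge80w$, which gives the claim. Distinct crossings lie in distinct rails of at least one sign. Finally, the diameter of a cable is at most $6L+54w\le7L$.

(2) By Proposition 4.1(1), some cable has $|y-y_c|\le mw$ and $|z-z_c|\le L$. Take its active rail.

(3) Multiplying the intensity of the cables by their volume, we see that a point lies in a positive rail with probability at most $Cm^{-k}$. For a negative rail the bound is $Cm^{-(d-k)}$. The two events are independent.

(4) The centers of level $i$ cables form sets of range at most $L_i/c_0$, and a cable that meets a set has its center within $7L_i$ of that set. The two neighborhoods are at distance at least $C_0L_j-22w_j>(14+1/c_0)L_i$. ∎

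### 4.2. The encoding

For any function $\sigma:\mathbb R^d\to\{0,1\}$ define $T_j\sigma:\mathbb R^d\to\{0,1\}$ as follows. Outside the level $j$ crossings, $T_j\sigma$ equals $0$ on negative rails and $1$ elsewhere. On a crossing $X=R^+\cap R^-$ it is the constant
$$T_j\sigma=\begin{cases}\mathbf 1\{R^+\text{ is active}\}&\text{if }\sigma(x_X)=1,\\ \mathbf 1\{R^-\text{ is not active}\}&\text{if }\sigma(x_X)=0.\end{cases}\tag{4.3}$$
In particular,
$$T_j1=1\ \text{on active positive rails},\qquad T_j0=0\ \text{on active negative rails}.\tag{4.4}$$

Fix a smooth probability density $\rho$ supported in $B(0,1)$, and put
$$V_j[\sigma]=\rho*(T_1T_2\cdots T_j\sigma),\qquad V_j^+=V_j[1],\qquad V_j^-=V_j[0].$$
For $j=0$ this means $V_0[\sigma]=\rho*\sigma$, so $V_0^+\equiv1$ and $V_0^-\equiv0$. We have $V_j[\sigma]=V_{j-1}[T_j\sigma]$. The fields $V_j^\pm$ are stationary, take values in $[0,1]$, and obey derivative bounds that depend only on $\rho$.

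Since $1+10(w_1+\dots+w_j)\le11w_j$, the construction is local in the following sense.

**(L)** The restriction of $V_j[\sigma]$ to $U$ is determined by the restriction of $\sigma$ to $U^{11w_j}$ and by $\mathcal D_i(U^{11w_j})$, $i\le j$.

We will often use the inequality $11w_{j-1}<w_j/2$.

Let $\Omega_j^+$ be the event that $B(0,w_j)$ meets no negative rail of level $j$. Let $\Omega_j^-$ be the event that this ball lies in a negative rail of level $j$ and meets no positive rail of that level.

**Lemma 4.3.** *There is $c_1>0$ such that $\mathbb P(\Omega_j^\pm)\ge c_1$ for all $j$.*

*Proof.* Consider the rails of one sign. Every point $x$ is within $12w$ of a point whose distance from all these rails is at least $2w$. To see this, suppose $|x-x'|<2w$ for some $x'$ in a rail. Move the thin coordinate of $x'$ radially until it is at distance $10w$ from the axis of the rail. The new point is at least $3w$ from that rail and at least $16w$ from all the others.

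Consequently, the stationary set of points $x$ for which $B(x,w)$ misses these rails contains a ball of radius $w$ inside $B(0,13w)$. It therefore contains the origin with probability at least $13^{-d}$.

Next, the lower bound on the intensity of $Z$ and the disjointness of the rails show that $B(0,w)$ lies in a negative rail with probability at least $cm^{-(d-k)}$. The independence of the two signs completes the proof. ∎

On $\Omega_j^+$ we have $T_j\sigma=1$ on $B(0,w_j)$ for every $\sigma$. On $\Omega_j^-$ we have $T_j\sigma=0$ there. By (L), on $\Omega_j^\pm$ we get $V_n^+=V_{j-1}^\pm$ in $B(0,w_j/2)$ for all $n\ge j$.

The levels are independent, so almost surely both $\Omega_j^+$ and $\Omega_j^-$ occur for infinitely many $j$. Thus the sequence $V_n^+$ is eventually constant on each bounded set. We define
$$V:=\lim_{n\to\infty}V_n^+.$$
This field is stationary, has the same bounds as the fields $V_n^+$, and satisfies
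$$V=V_j^\pm\ \text{ in }B(0,w_{j+1}/2)\quad\text{on the event }\Omega_{j+1}^\pm.\tag{4.5}$$

## 5. Mixing properties

Call a bounded set $U$ *$j$-sparse* if no two of its points have their distance in $[20w_j,8L_j]$. Such a set carries no information about the levels above $j$.

**Lemma 5.1.** *Let $U$ be $j$-sparse.*

1. *The law of $V_j[\sigma]|_U$ is the same for all deterministic $\sigma$.*
2. *If $\operatorname{dist}(U,U')\ge C_0L_j$, then $\mathcal F(U)$ and $\mathcal F(U')$ are independent.*

*Proof.* (1) By (L), the restriction $V_j[\sigma]|_U$ is determined by the levels below $j$ and by $T_j\sigma$ on $U^{w_j}$. Condition on the lower levels and on the positions of the level $j$ cables. Outside the crossings, $T_j\sigma$ is now fixed and does not depend on $\sigma$.

No cable takes part in two distinct crossings that meet $U^{w_j}$. Otherwise, Lemma 4.2(1) would give two points of $U^{w_j}$ whose distance is between $26w_j$ and $7L_j$. There would then be two points of $U$ whose distance is in $[20w_j,8L_j]$.

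By (4.3), the value on each crossing is the outcome of a fair coin attached to one of its two cables. The function $\sigma$ only determines which of these two coins is used. Hence the values on the crossings that meet $U^{w_j}$ are independent fair bits, whatever $\sigma$ is.

(2) For $n\ge j$ write $V_n^+=V_j[\sigma]$ with $\sigma=T_{j+1}\cdots T_n1$. Condition on the levels above $j$, which fixes $\sigma$. By (L) and Lemma 4.2(4), the restrictions of $V_n^+$ to $U$ and $U'$ are conditionally independent. By part (1), the conditional law of the first restriction is nonrandom. The two restrictions are therefore independent. Now let $n\to\infty$ in their finite-dimensional distributions. ∎

**Proposition 5.2.** *The field $V$ is ergodic and satisfies (M1) and (M2). It satisfies (M3) provided that*
$$C_1m^{-d}<K^{-\gamma}.\tag{5.1}$$

*Proof.* **(M1).** Given $r\ge w_0$, choose $j$ with $w_{j-1}\le r<w_j$. Every set of diameter at most $r$ is $j$-sparse, and $C_0L_j\le r\varphi(r)$ by (4.1). So Lemma 5.1(2) applies. Approximating arbitrary events by local ones, we see that the shifts are mixing, and hence ergodic.

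**(M2).** Cover $U$ by $N$ unit balls. Every distance between points of $U$ is within $2$ of one of the at most $N^2$ distances between their centers. Let $J\ge2$. If $j\le J$ and $U$ is not $j$-sparse, then one of the latter distances, say $s$, lies in $[19w_j,9L_j]$. This forces
$$\frac{s}{CJ^2}\le w_j\le s.$$
For a given $s$, these inequalities hold for at most $C'\log J$ values of $j$. Choose $J=J(N)$ with $J>C'N^2\log J$. Then $U$ is $j$-sparse for some $j\le J$, and we may take $R(N)=C_0L_J$.

**(M3).** Let $B$ be a unit ball. The set $B^1$ meets at most one crossing of level $1$. If it meets one, call its center $x_1$. Inductively, if $x_i$ is defined and lies in a crossing of level $i+1$, let $x_{i+1}$ be the center of that crossing.

The restriction $V_j[\sigma]|_B$ can depend on $\sigma$ only if $x_j$ is defined. The point $x_i$ is determined by the first $i$ levels. By Lemma 4.2(3), $x_j$ is therefore defined with probability at most $(C_1m^{-d})^{j-1}$. It follows that $V$ and $V_j^+$ agree on $U$ outside an event of probability at most $N(U)(C_1m^{-d})^{j-1}$.

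If $\operatorname{dist}(U,U')\ge C_0L_j$, then $V_j^+|_U$ is independent of $\mathcal F(U')$, by (L) and Lemma 4.2(4). Consequently
$$\alpha(U,U')\le2N(U)(C_1m^{-d})^{j-1}.$$
Take the largest $j$ with $C_0L_j\le\operatorname{dist}(U,U')$. Then $\operatorname{dist}(U,U')\le Cj^2K^j$, and the strict inequality (5.1) gives (M3). Distances below $C_0L_1$ are covered by increasing the constant. ∎

## 6. Lower and upper bounds

Fix $\eta>0$. We first choose some constants that do not depend on $m$, $K$ or $w_0$.

Write $q=q_+$. By (S+) and continuity, there is $\mu\in(0,\frac12)$ such that, on $Q=\{|p'|\le q,\ |p''|\le\mu q\}$,
$$H+\beta\ge b-\eta\ \text{ on }Q,\qquad H\ge b-\eta\ \text{ on }Q\cap\{|p'|\ge(1-\mu)q\}.\tag{6.1}$$
Let $\kappa$ and $M$ be given by Lemma 3.1 for this $Q$ and $\eta$.

Fix a smooth function $F$ on $[0,\infty)$, constant near $0$, such that
$$0\le F'\le1,\qquad F'\ge1-\mu\ \text{ on }[1,\infty),$$
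$$F(t)=t+\mu\ \text{ on }[1,2],\qquad F(t)=t-\mu\ \text{ on }[5,\infty).$$
Since $F(t)-t$ is nonincreasing, $F(t)\ge t+\mu$ on $[0,2]$ and $F(t)\ge t-\mu$ everywhere.

Now put
$$E_j=5qmw_j,\qquad s_0=\mu,\qquad s_j=s_{j-1}-\frac{6mw_j}{L_j}.$$
By (4.2), all the $s_j$ are nonnegative when $w_0$ is large. This is where the summability of the gauge is needed. Let $\mathcal A_j$ be the class of functions $\psi$ such that
$$|\psi(y,z)-\psi(\tilde y,\tilde z)|\le q|y-\tilde y|+qs_j|z-\tilde z|.$$

The next proposition is the main analytic step. The right-hand side of its differential inequality does not deteriorate with $j$.

**Proposition 6.1.** *Let $K\ge13m/\mu$, and let $w_0$ be sufficiently large. For every $j\ge0$, every realization of the rails and every $\psi\in\mathcal A_j$, there is an $M$-Lipschitz function $v$ with $|v-\psi|\le E_j$ and*
$$\mathcal Lv+\beta V_j^+\ge b-2\eta\quad\text{in }\mathbb R^d.\tag{6.2}$$

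*Proof.* We take $w_0\ge M/q$ and argue by induction.

For $j=0$, let $f$ be the mollification of $\psi$ at scale $w_0$. Then $Df\in Q$, $|f-\psi|\le2qw_0$ and $\|D^2f\|\le Cq/w_0\le\kappa$. Since $V_0^+\equiv1$, Lemma 3.1 and (6.1) show that $v=f^\sharp$ has the required properties.

Assume the statement for $j-1$, and let $\psi\in\mathcal A_j$. Write $w=w_j$, $L=L_j$ and $s=s_{j-1}$. The choice of $K$ gives
$$E_{j-1}+M\le\frac{6qmw}K<\frac{\mu qw}2.\tag{6.3}$$

*Step 1: a barrier along one rail.* Let $\xi=(y_*,z_*)$ belong to the core of an active positive rail of level $j$. Define
$$
\begin{aligned}
g(y,z)&=\psi(\xi)-q|y-y_*|-qs|z-z_*|,\\
f(y,z)&=\psi(\xi)-qwF\big(|y-y_*|/w\big)-qs\sqrt{|z-z_*|^2+w^2/4}.
\end{aligned}
$$

The function $g$ belongs to $\mathcal A_{j-1}$. Let $\hat g$ be the function that the induction hypothesis provides for it.

The function $f$ is smooth, with $Df\in Q$. Also $\|D^2f\|\le C(F)q/w_0\le\kappa$ for large $w_0$, uniformly in $j$. So Lemma 3.1 provides $f^\sharp$. Where $|y-y_*|\ge w$ we have $|D_yf|\ge(1-\mu)q$. By (6.1) and the bound $V_j^+\ge0$, the function $f^\sharp$ satisfies the inequality in (6.2) in $\{|y-y_*|>w\}$.

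The properties of $F$ and the bound $s\le\mu$ give
$$
\begin{aligned}
f-g&\le-\mu qw&&\text{if }|y-y_*|\le2w,\\
f-g&\ge\mu qw/2&&\text{if }|y-y_*|\ge5w,\\
f-g&\le\mu qw&&\text{everywhere}.
\end{aligned}\tag{6.4}
$$
Set $v_\xi=\max\{\hat g,f^\sharp\}$. By (6.3) and (6.4),
$$v_\xi=\hat g\ \text{ where }|y-y_*|\le2w,\qquad v_\xi=f^\sharp\ \text{ where }|y-y_*|\ge5w.$$

Let $\Sigma_\xi=\{|z-z_*|<3L/2\}$. If $x\in\Sigma_\xi$ and $|y-y_*|<6w$, then the closed ball of radius $11w_{j-1}$ about $x$ lies in the rail. By (4.4) and (L),
$$V_j^+(x)=V_{j-1}[T_j1](x)=V_{j-1}^+(x).$$
Hence $\hat g$ satisfies the inequality in (6.2) in this part of $\Sigma_\xi$. Considering separately the three open regions
$$|y-y_*|<2w,\qquad w<|y-y_*|<6w,\qquad|y-y_*|>5w,$$
we conclude that $v_\xi$ satisfies that inequality in all of $\Sigma_\xi$.

*Step 2: joining the rails.* Let $v=\sup_\xi v_\xi$, where $\xi$ ranges over the cores of all active positive rails of level $j$. Since $\psi\in\mathcal A_j$, (6.3) and (6.4) imply
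$$v_\xi(x)\le g(x)+qw\le\psi(x)+qw-\frac{6qmw}L|z-z_*|.\tag{6.5}$$
On the other hand, for any $x=(y,z)$, Lemma 4.2(2) gives $\xi$ with $z_*=z$ and $|y-y_*|\le2mw$. For this $\xi$,
$$v_\xi(x)\ge g(x)-E_{j-1}\ge\psi(x)-4qmw-E_{j-1}\ge\psi(x)-5qmw.\tag{6.6}$$
Thus $v$ is finite and $M$-Lipschitz, and $|v-\psi|\le E_j$.

By (6.5) and (6.6), the points $\xi$ with $|z-z_*|>L$ do not contribute to the supremum at $x$. On a ball $B((y_0,z_0),L/4)$ we may therefore restrict the supremum to those $\xi$ with $|z_0-z_*|<5L/4$. For each such $\xi$ the ball lies in $\Sigma_\xi$. By Step 1, $v$ satisfies the inequality in (6.2) in that ball. The ball was arbitrary, which completes the induction. ∎

The upper bound is symmetric. Replace $v$, $G(p)$, $W$ and $V$ by $-v$, $-G(-p)$, $-W-\beta$ and $1-V$. Then $H(p)$ becomes $-H(-p)-\beta$, and (S−) becomes (S+) with $b$ replaced by $-a$ and the two groups of coordinates exchanged. The only properties of the environment used above were its constant value at level $0$, the shape of the rails, Lemma 4.2(2), (L) and (4.4). Each has its counterpart for negative rails.

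Taking $\psi=0$ for both signs gives the following statement, in which $\bar q=\max\{q_+,q_-\}$.

**Corollary 6.2.** *Given $\eta>0$, there are constants $M$ and $C_2$, independent of $m,K,w_0$, with the following property. If $K\ge C_2m$ and $w_0$ is sufficiently large, then for all $j$ and all realizations there are $M$-Lipschitz functions $v_j^\pm$ with*
$$|v_j^\pm|\le5\bar qmw_j,\qquad\mathcal Lv_j^++\beta V_j^+\ge b-2\eta,\qquad\mathcal Lv_j^-+\beta V_j^-\le a+2\eta.$$

## 7. Proofs of Theorems 2.1 and 2.4

Let $\eta=\delta/4$. Take $M$ and $C_2$ from Corollary 6.2, and then $c_*$ and $R_0$ from Lemma 3.2. Put
$$K=C_3m,\qquad C_3=\max\Big\{1,\ C_2,\ \frac{20\bar q}{c_*\eta}\Big\}.$$
The constant $C_3$ does not depend on $m$. Since $\gamma<d$, we can fix $m\ge80/c_0$ so large that (5.1) holds. Finally, fix $w_0\ge2R_0$ large enough for Section 4 and Corollary 6.2.

*Proof of Theorem 2.1.* Ergodicity and (M1)–(M3) follow from Proposition 5.2.

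Let $u=u_\theta$ and $t_j=c_*w_{j+1}/2$. On $\Omega_{j+1}^+$, (4.5) allows us to apply Lemma 3.2 with $V'=V_j^+$, $v=v_j^+$ and $R=w_{j+1}/2$. We obtain
$$\frac{u(t_j,0)}{t_j}\ge b-3\eta-\frac{20\bar qm}{c_*K}\ge b-\delta\qquad\text{on }\Omega_{j+1}^+.\tag{7.1}$$
In the same way,
$$\frac{u(t_j,0)}{t_j}\le a+\delta\qquad\text{on }\Omega_{j+1}^-.\tag{7.2}$$
Almost surely, both events occur for infinitely many $j$. This proves (2.2).

Suppose now that $u^{\varepsilon_n}\to\bar u$ in probability, locally uniformly, with $\bar u$ deterministic. Then $\bar u$ is continuous. Since $t_{j+1}=Kt_j$, for large $n$ we can choose $j_n$ with $\varepsilon_nt_{j_n}\in[1,K)$. Along a subsequence, $\varepsilon_nt_{j_n}\to T\in[1,K]$. Hence
$$\frac{u(t_{j_n},0)}{t_{j_n}}=\frac{u^{\varepsilon_n}(\varepsilon_nt_{j_n},0)}{\varepsilon_nt_{j_n}}\longrightarrow\frac{\bar u(T,0)}T$$
in probability. This is impossible, because each of (7.1) and (7.2) holds with probability at least $c_1$, and $a+\delta<b-\delta$. ∎

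*Proof of Theorem 2.4.* For $r\ge w_0$ choose $j$ with $w_{j-1}\le r<w_j$, and take $V^\pm=V_j^\pm$. By (L) and Lemma 4.2(4), both fields have range at most $C_0L_j\le r\varphi(r)$. By Lemma 5.1(1), they have the same law on every set of diameter at most $r$.

Put $E=5\bar qmw_j\le5\bar qmKr$. The bounds on the solutions follow by comparison with $v_j^+-E+(b-2\eta)t$ and $v_j^-+E+(a+2\eta)t$. ∎

## 8. Proof of Theorem 2.3

We use the following result of Kosygina and Yilmaz [18, Corollary 2.3]. There are a quasiconvex $g\in C^2(\mathbb R)$, equal to $p^2$ outside a bounded interval, and a $1$-periodic Lipschitz function $W_1$ such that the effective Hamiltonian $h$ of
$$\partial_tu=\partial_{xx}^2u+g(\partial_xu)+W_1(x)$$
is not quasiconvex.

Take $A=I$, $k=d-1$, $W(x)=W_1(x_d)$ and
$$G(p',p_d)=\max\{g(p_d),\ |p'|^2+\min g\}.$$
This function is quasiconvex, locally Lipschitz and of quadratic growth.

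We check (C) using correctors that depend only on $x_d$. They must solve
$$\chi''+G(p',p_d+\chi')+W_1=H(p).$$
Evaluating this equation at the extrema of a periodic solution $\chi$ gives
$$G(p)+\min W_1\le H(p)\le G(p)+\max W_1.\tag{8.1}$$
Evaluating it at the extrema of $\chi'$ and using coercivity bounds $\chi'$, and hence $\chi''$, locally uniformly in $p$. Periodic $C^2$ solutions exist for coercive $C^1$ nonlinearities [18, Section 4], and these bounds extend existence to our $G$ by approximation.

Comparing two correctors at an extremum of their difference shows that $H$ is well defined and continuous, and that
$$H(0,p_d)=h(p_d),\qquad H(p',p_d)\ge h(p_d).\tag{8.2}$$

Since $h$ is continuous and not quasiconvex, for some $\lambda$ the set $\{h>\lambda\}$ has a bounded component. Write it as $(\theta_d-q_-,\theta_d+q_-)$, so that $h=\lambda$ at its endpoints. Set
$$\theta=(0,\theta_d),\qquad a=\max_{|p_d-\theta_d|\le q_-}h(p_d),\qquad\beta=a-\lambda,\qquad b=h(\theta_d)+\beta.$$
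Then $\beta>0$, and $b>a$ because $h(\theta_d)>\lambda$. Condition (S−) holds by construction. The first part of (S+) follows from (8.2), and the second follows from (8.1) if $q_+$ is large.

Apply Theorem 2.1 and let $\widetilde V=W+\beta V$. This potential is $\mathbb Z^d$-stationary. Since $W$ is deterministic, $\widetilde V$ generates the same $\sigma$-algebras $\mathcal F(U)$ as $V$, and so it satisfies (M1)–(M3). ∎

## Appendix A. Finitely dependent point sets

We derive Proposition 4.1 from the theorem of Holroyd and Liggett [15]. It states that there is a stationary random coloring of $\mathbb Z$ with four colors in which neighbors have different colors, and whose restrictions to sets at distance greater than $1$ are independent. Coloring a graph by splitting its edges into paths is an established device [15, 23], and no novelty is claimed for this appendix.

Consider a randomized procedure, commuting in law with translations, that turns a separated set $Y$ into another set, possibly with marks. Call it *$R$-local* if, given $Y$:

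- the restrictions of the output to sets at distance greater than $R$ are independent;
- the law of the output in $U$ depends only on $Y\cap U^R$.

If $Y$ has range at most $R'$, then conditioning on $Y$ shows that the output has range at most $R'+2R$.

*Step 1: coloring.* Let $Y$ be $1$-separated and let $\ell\ge1$. Partition the annulus $\{1\le|x|\le\ell\}$ into Borel sets $Q_1,\dots,Q_n$ of diameter less than $1$. For each $i$, draw an arrow from $x\in Y$ to $x'\in Y$ if $x'-x\in Q_i$.

Every point has at most one incoming and one outgoing arrow of type $i$. There are no cycles, because $Q_i$ lies in an open half-space whose boundary contains the origin. The arrows of type $i$ thus form disjoint directed paths. Color each path with the Holroyd–Liggett process, independently over all paths and all types.

Each point receives one of $4^n$ tuples of colors, and points within distance $\ell$ receive different tuples. This procedure is $\ell$-local. Indeed, the points of a path that lie in $U$ split into runs of consecutive points. Different runs are colored independently, each with a law that depends only on its length.

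*Step 2: thinning.* Apply Step 1 with $\ell=2$. Go through the tuples in a fixed order, and keep a point unless a point at distance less than $2$ has already been kept. The result is $2$-separated, and every point of $Y$ is within distance $2$ of it. The number of rounds depends only on $d$, so the procedure is $C(d)$-local.

Start from $2^{-n}\mathbb Z^d$ and apply rescaled versions of this procedure $n$ times, with fresh randomness, doubling the separation each time. The resulting set $Y_n$ is $1$-separated, and its law is invariant under $2^{-n}\mathbb Z^d$. Summing geometric series shows that its range is bounded independently of $n$. It also shows that, for large $n$, every point of $\mathbb R^d$ is within distance $3$ of $Y_n$.

The $1$-separated sets with covering radius at most $3$ form a compact metrizable space under vague convergence of their counting measures. Let $Y$ be a subsequential limit in law of the sets $Y_n$. Its law is invariant under dyadic translations, and hence under all translations. It has finite range, because independence passes to the limit for the continuous observables $\sum_{x\in Y}f(x)$ with $f\in C_c(\mathbb R^d)$.

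*Step 3: separating the first coordinates.* Let $n_0$ bound the number of points of $Y$ in a closed ball of radius $42$. Color $Y$ as in Step 1 with $\ell=42$, and go through the tuples in order. Assign to $x$ the smallest
$$t(x)\in\Big\{0,\frac1{2n_0},\frac2{2n_0},\dots,1\Big\}$$
such that
$$|x_1+t(x)-x_1'-t(x')|\ge\frac1{2n_0}$$
for all previously treated points $x'$ within distance $42$ of $x$. Each such $x'$ excludes at most two of the $2n_0+1$ values, so a choice exists. This procedure is again local.

The set $Z=\frac14\{x+t(x)e_1:x\in Y\}$ is stationary and has finite range. Its covering radius is at most $1$. Two distinct points of $Z$ within distance $10$ come from points of $Y$ within distance $42$, so their first coordinates differ by at least $1/(8n_0)$. Proposition 4.1 follows for small enough $c_0$. ∎

## References

[1] S. Armstrong and P. Cardaliaguet, *Stochastic homogenization of quasilinear Hamilton–Jacobi equations and geometric motions*, J. Eur. Math. Soc. 20 (2018).

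[2] S. N. Armstrong and H. V. Tran, *Stochastic homogenization of viscous Hamilton–Jacobi equations and applications*, Anal. PDE 7 (2014).

[3] S. N. Armstrong, H. V. Tran and Y. Yu, *Stochastic homogenization of nonconvex Hamilton–Jacobi equations in one space dimension*, J. Differential Equations 261 (2016).

[4] I. Benjamini, O. Gurel-Gurevich and R. Peled, *On k-wise independent distributions and Boolean functions*, arXiv:1201.3261.

[5] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992).

[6] A. Davini, *Stochastic homogenization of nondegenerate viscous HJ equations in 1d*, arXiv:2306.12145.

[7] A. Davini and E. Kosygina, *Homogenization of viscous and non-viscous HJ equations: a remark and an application*, Calc. Var. Partial Differential Equations 56 (2017).

[8] A. Davini and E. Kosygina, *Stochastic homogenization of a class of nonconvex viscous HJ equations in one space dimension*, arXiv:2002.02263.

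[9] A. Davini, R. Saona and B. Ziliotto, *Stochastic homogenization of HJ equations: a differential game approach*, Ann. Inst. H. Poincaré C Anal. Non Linéaire 43 (2026).

[11] L. C. Evans, *Periodic homogenisation of certain fully nonlinear partial differential equations*, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992).

[12] W. M. Feldman, J.-B. Fermanian and B. Ziliotto, *An example of failure of stochastic homogenization for viscous Hamilton–Jacobi equations without convexity*, arXiv:1905.07295.

[13] W. M. Feldman and P. E. Souganidis, *Homogenization and non-homogenization of certain non-convex Hamilton–Jacobi equations*, J. Math. Pures Appl. 108 (2017).

[14] H. Gao, *Random homogenization of coercive Hamilton–Jacobi equations in 1d*, Calc. Var. Partial Differential Equations 55 (2016).

[15] A. E. Holroyd and T. M. Liggett, *Finitely dependent coloring*, Forum Math. Pi 4 (2016).

[16] G. Jin, *Adding viscosity can destroy stochastic homogenization of quasiconvex Hamilton–Jacobi equations*, arXiv:2612.01450.

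[17] E. Kosygina, F. Rezakhanlou and S. R. S. Varadhan, *Stochastic homogenization of Hamilton–Jacobi–Bellman equations*, Comm. Pure Appl. Math. 59 (2006).

[18] E. Kosygina and A. Yilmaz, *Loss of quasiconvexity in the periodic homogenization of viscous Hamilton–Jacobi equations*, arXiv:2309.09343.

[19] E. Kosygina and A. Yilmaz, *Homogenization of nonconvex viscous Hamilton–Jacobi equations in stationary ergodic media in one dimension*, arXiv:2403.15963.

[20] P.-L. Lions and P. E. Souganidis, *Homogenization of "viscous" Hamilton–Jacobi equations in stationary ergodic media*, Comm. Partial Differential Equations 30 (2005).

[21] F. Rezakhanlou and J. E. Tarver, *Homogenization for stochastic Hamilton–Jacobi equations*, Arch. Ration. Mech. Anal. 151 (2000).

[22] P. E. Souganidis, *Stochastic homogenization of Hamilton–Jacobi equations and some applications*, Asymptot. Anal. 20 (1999).

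[23] Á. Timár, *Finitely dependent random colorings of bounded degree graphs*, arXiv:2402.17068.

[24] B. Ziliotto, *Stochastic homogenization of nonconvex Hamilton–Jacobi equations: a counterexample*, Comm. Pure Appl. Math. 70 (2017).
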